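\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\sound}{\mathsf{Soundness}}
\newcommand{\Round}{\mathsf{Round}}
\newcommand{\CSP}{\mbox{\rm MAX 2-CSP}}

\title{The optimal advantage over a random assignment for MAX 2-CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
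\maketitle

\begin{abstract}
In $\CSP(d,t)$ the variables range over an alphabet of size $d$, and each constraint rejects $t$ of the $d^2$ assignments to its two variables. A random assignment has approximation ratio $\delta=1-t/d^2$. H{\aa}stad proved in 2005 that this can always be improved by an additive $\Omega(t/(d^4\log d))$. For MAX $d$-CUT, where $t=d$, the optimal improvement is larger by a factor of order $d\log^2 d$, leaving open how much can be gained in general.

We show that the answer is $\Theta(t/d^4)$ whenever $\delta$ is bounded away from $0$. We give an algorithm with ratio $\delta+t/(22d^4)$, and we prove that it is NP-hard to achieve $\delta+Ct/d^4$, even on satisfiable instances. The hardness result does not use the Unique Games Conjecture (UGC).

For sparse constraints a larger improvement is possible. For all $d$ and $t$ we achieve the ratio $\delta+\Omega\big((1-\delta)/(\delta d^2+d)\big)$, and we show under UGC that the second term is optimal up to a factor of $O(\log^4(2/\delta))$.

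Our approach follows the separation of MAX DI-CUT from MAX CUT by Brakensiek, Huang, Potechin and Zwick. The main upper bound comes from two configurations that share one very unbalanced bias vector. The algorithm for sparse constraints mixes a main rounding function with a rarely used one. All proofs are analytical.
\end{abstract}

\section{Introduction}

Goemans and Williamson \cite{GW95} showed that semidefinite programming (SDP) does much better than a random assignment on MAX CUT, MAX DI-CUT and MAX 2-SAT. These Boolean problems are now understood very precisely. Under the \emph{Unique Games Conjecture} (UGC) of Khot \cite{Kho02}, their algorithm for MAX CUT is optimal \cite{KKMO07,MOO10}, and so is the algorithm of Lewin, Livnat and Zwick for MAX 2-SAT \cite{LLZ02,Aus07,BHZ24}. Brakensiek, Huang, Potechin and Zwick \cite{BHPZ22}, building on Austrin \cite{Aus10}, confined the ratios of MAX DI-CUT and MAX 2-AND to two disjoint short intervals, both below the ratio of MAX CUT.

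Less is known for an alphabet of size $d$. Frieze and Jerrum \cite{FJ97} obtained the ratio $1-\frac1d+(2+o(1))\frac{\ln d}{d^2}$ for MAX $d$-CUT, and Khot, Kindler, Mossel and O'Donnell \cite{KKMO07} matched it under UGC. Andersson, Engebretsen and H{\aa}stad \cite{AEH01} beat the random assignment on linear equations in two variables. Engebretsen and Guruswami \cite{EG04} did so for further classes of constraints, and asked whether it is always possible.

H{\aa}stad \cite{Has08} answered their question. If every constraint rejects $t$ of the $d^2$ pairs of labels, then his algorithm has ratio
\[
1-\frac{t}{d^2}+\Omega\left(\frac{t}{d^4\log d}\right).
\]
A random assignment has ratio $1-t/d^2$. We call the excess over this value the \emph{advantage} of an algorithm. As far as we know, H{\aa}stad's bound has been improved only for constraints that accept very few pairs. For these, the $\Omega(\log d/d)$-approximation of Kindler, Kolla and Trevisan \cite{KKT16} is better.

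The upper bounds that we are aware of come from particular predicates. The hardness of MAX $d$-CUT bounds the advantage for $t=d$ by $O(\log d/d^2)$, whereas H{\aa}stad's algorithm gives $\Omega(1/(d^3\log d))$. At the other extreme, when the constraints accept very few pairs, the ratio $\log d/d$ is optimal up to a constant under UGC \cite{KKMO07,KKT16}. See Chan \cite{Cha16} and Minzer and Zheng \cite{MZ24} for NP-hardness results in that setting.

Raghavendra \cite{Rag08} proved that, under UGC, the optimal ratio for each fixed $d$ and $t$ is the integrality ratio of a basic SDP. His theorem does not say how this number varies with $d$ and $t$. In particular, it leaves the following questions open. What is the order of magnitude of the optimal advantage? Is the logarithm in H{\aa}stad's bound necessary? Can arbitrary constraints that reject $d$ pairs be approximated as well as MAX $d$-CUT? We determine the order of magnitude, and show that the answer to the other two questions is no.

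\subsection{Our results}

Let $\alpha(d,t)$ be the supremum of the ratios achievable in randomized polynomial time when the alphabet has size $d\ge2$ and each constraint rejects $t$ pairs, where $1\le t<d^2$. Upper bounds on $\alpha(d,t)$ assume that $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Throughout the paper,
\[
s=d^2-t,\qquad \delta=\frac{s}{d^2},\qquad \kappa=1-\delta=\frac{t}{d^2}.
\]
Thus $s$ is the number of accepted pairs and $\delta$ is their density.

\begin{theorem}[Main]\label{thm:main}
Fix $\delta_0\in(0,1)$. For all $d$ and $t$ with $\delta\ge\delta_0$,
\[
\alpha(d,t)=1-\frac{t}{d^2}+\Theta\left(\frac{t}{d^4}\right),
\]
where the implied constants depend only on $\delta_0$.
\end{theorem}

For clauses of the form $(x\ne a)\vee(y\ne b)$, the $d$-ary version of MAX 2-SAT, the optimal advantage is therefore $\Theta(1/d^4)$. For $t=d$ it is $\Theta(1/d^3)$, which is smaller than the advantage for MAX $d$-CUT by a factor of order $d\log d$. Theorem~\ref{thm:main} combines a new upper bound with a new algorithm. The upper bound is the following.

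\begin{theorem}\label{thm:upper}
For every $\delta_0\in(0,1)$ there is a constant $C$ such that, whenever $\delta\ge\delta_0$ and $\delta+Ct/d^4<1$, it is NP-hard to distinguish satisfiable instances of $\CSP(d,t)$ from instances of value at most $\delta+Ct/d^4$.
\end{theorem}

The plan of the proof comes from \cite{BHPZ22}. That paper treats approximation as a game between a distribution of local \emph{configurations} and a rounding function. Its hard distribution uses just one pair of nonzero biases, so that the rounding function has very few degrees of freedom, and the configurations pull these in opposite directions. We do the same over a large alphabet. Every variable has the same bias vector, supported on a constant number of labels. The relevant degree of freedom is the probability of using one of these labels, and two configurations suffice to pin it down. The remaining part of the analysis needs no sharp Gaussian inequality. This is why we can start from Label Cover and keep perfect completeness.

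\begin{theorem}\label{thm:lower}
For all $d$ and $t$ we have $\alpha(d,t)\ge\delta+\dfrac{t}{22d^4}$.
\end{theorem}

Like H{\aa}stad's algorithm, ours perturbs the uniform distribution on the labels by Gaussian projections of SDP vectors. We pass the projections through a sine, as in Krivine's bound on the Grothendieck constant \cite{Kri77,AN06}. The distortion that this causes has a known sign, and so it does not have to be made small.

When $\delta$ tends to $0$, the optimal advantage becomes larger than $t/d^4$.

\begin{theorem}\label{thm:sparse-lower}
For all $d$ and $t$ we have $\alpha(d,t)\ge\delta+\dfrac{\kappa}{432(s+d)}$.
\end{theorem}

\begin{theorem}\label{thm:sparse-upper}
Assume UGC. There is an absolute constant $C$ such that for all $d$ and $t$,
\[
\alpha(d,t)\le\delta+C\ln^4(2/\delta)\cdot\frac{\kappa}{s+d}.
\]
\end{theorem}

For example, if each constraint accepts $d^{3/2}$ pairs, then the optimal advantage is $d^{-3/2}$ up to logarithmic factors, while the bound of \cite{Has08} is $\Omega(1/(d^2\log d))$. The algorithm of Theorem~\ref{thm:sparse-lower} uses a second idea from \cite{BHPZ22}. A rounding function that is poor on its own is run with small probability, to cover the configurations that the main function misses.

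We do not close the gap of $\ln^4(2/\delta)$ between the last two theorems. A proof of UGC was recently announced \cite{OAI26}. We keep the conjecture as an explicit hypothesis, and use it only for Theorem~\ref{thm:sparse-upper}.

\subsection{Organization of paper}

Section~\ref{sec:prelim} defines the problem and its relaxation, and states the two hardness results from which our reductions start. Section~\ref{sec:upper} proves Theorems~\ref{thm:upper} and~\ref{thm:sparse-upper}. Section~\ref{sec:lower} presents the rounding scheme and proves Theorem~\ref{thm:lower}. Section~\ref{sec:sparse} proves Theorem~\ref{thm:sparse-lower}. Section~\ref{sec:concl} lists open problems. The two starting results are derived from standard tools in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{MAX 2-CSP and its SDP relaxation}

\begin{definition}[$\CSP(d,t)$]
An instance $I$ consists of variables $x_1,\dots,x_n$ taking values in $[d]$, and a probability distribution over constraints $(i,j,A)$, where $i\ne j$ and $A\subseteq[d]^2$ has size $s=d^2-t$. The value of an assignment is the probability that $(x_i,x_j)\in A$. The largest value of an assignment is denoted by $\Val(I)$.
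\end{definition}

In all reductions $d$ and $t$ are fixed. A randomized algorithm has ratio $\alpha$ if its expected value is at least $\alpha\Val(I)$ on every instance $I$.

\begin{proposition}\label{prop:monotone}
If $t\ge t'$, then $\alpha(d,t)\le\alpha(d,t')$.
\end{proposition}
\begin{proof}
Given an instance of $\CSP(d,t')$, replace each set $A$ by a uniformly random subset of $A$ of size $d^2-t$. The value of every assignment is multiplied by the same factor. Hence an algorithm for $t$ gives an algorithm for $t'$ with the same ratio.
\end{proof}

The SDP relaxation has a unit vector $\bv_0$ and a vector $\bv_{i,a}$ for each variable $x_i$ and label $a$:
\begin{alignat*}{2}
&\text{maximize}&\quad&\E_{(i,j,A)}\ \sum_{(a,b)\in A}\bv_{i,a}\cdot\bv_{j,b}\\
&\text{subject to}&&\textstyle\sum_a\bv_{i,a}=\bv_0,\qquad \bv_{i,a}\cdot\bv_{i,b}=0\quad(a\ne b),\qquad \bv_{i,a}\cdot\bv_{j,b}\ge0,
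\end{alignat*}
for all $i,j,a,b$. Its optimum is at least $\Val(I)$. As is customary, we ignore the arbitrarily small error made in solving it.

\subsection{Configurations and payoffs}

The numbers $p_{i,a}=\|\bv_{i,a}\|^2=\bv_0\cdot\bv_{i,a}$ form a distribution $p_i$ on $[d]$, the \emph{bias vector} of $x_i$. The numbers $\mu(a,b)=\bv_{i,a}\cdot\bv_{j,b}$ form a distribution on $[d]^2$ with marginals $p_i$ and $p_j$. The \emph{configuration} of a constraint $(i,j,A)$ is the pair $(A,\mu)$, and its \emph{completeness} is $\mu(A)$. A rounding scheme that satisfies every constraint with probability at least $\alpha\mu(A)$ has ratio at least $\alpha$.

For upper bounds it is convenient to let the set $A$ be random, and to record only how it deviates from a uniformly random set.

\begin{definition}[Payoff]
A \emph{payoff} is a function $Q:[d]^2\to[-\delta,1]$ with rational values that sum to $0$. For distributions $q,q'$ on $[d]$, let $Q(q,q')=\sum_{a,b}Q(a,b)q_aq'_b$.
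\end{definition}

\begin{definition}[Soundness]
Let $\mathcal D$ be a distribution over triples $(u,v,Q)$, where $u$ and $v$ are possibly equal elements of a finite set $V$ and $Q$ is a payoff. Define
\[
\sound(\mathcal D)=\max_f\ \E_{(u,v,Q)\sim\mathcal D}\big[Q(f(u),f(v))\big],
\]
where $f$ ranges over all maps from $V$ to distributions on $[d]$.
\end{definition}

\begin{proposition}\label{prop:realize}
Given $\mathcal D$ and $N\ge2$, one can construct in time polynomial in $N$ and the size of $\mathcal D$ an instance $I$ of $\CSP(d,t)$ with the following properties.
\begin{enumerate}
\item If some $L:V\to[d]$ has $Q(L(u),L(v))=1$ with probability at least $1-\eps$, then $\Val(I)\ge1-\eps$.
\item $\Val(I)\le\delta+\kappa\cdot\sound(\mathcal D)+1/N$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a payoff $Q$, the matrix $\delta+\kappa Q$ has entries in $[0,1]$ that sum to $s$. The polytope of such matrices has $0/1$ vertices. So there is a random set $A$ of size $s$ that contains each pair $(a,b)$ with probability $\delta+\kappa Q(a,b)$.

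The variables of $I$ are the pairs $(v,k)\in V\times[N]$. To generate a constraint, sample $(u,v,Q)$, two distinct uniformly random indices $k,k'$, and the set $A$. Place $A$ on the variables $(u,k)$ and $(v,k')$.

A pair with $Q(a,b)=1$ always belongs to $A$. Giving every copy of $v$ the label $L(v)$ therefore proves the first claim. For the second, fix an assignment and let $f(v)$ be the distribution of the label of a random copy of $v$. If $k$ and $k'$ were independent, the value would be $\delta+\kappa\E[Q(f(u),f(v))]$. Conditioning on $k\ne k'$ changes this by at most $1/N$.
\end{proof}

\subsection{Base instances and the Unique Games Conjecture}

\begin{definition}[Base instance]
A \emph{base instance} over $[m]$ is a distribution over triples $(u,v,S)$, where $u,v\in V$ have the same marginal distribution and $S\subseteq[m]^2$. Its value is the maximum over $L:V\to[m]$ of $\Pr[(L(u),L(v))\in S]$.

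A \emph{partial assignment} is a map $f:V\to[0,1]^m$ such that $\eta(v):=\sum_{a\in[m]}f_a(v)\le1$ for all $v$. We write
\[
\acc(f)=\E\sum_{(a,b)\in S}f_a(u)f_b(v).
\]
The expectation of a function on $V$ is taken with respect to the common marginal.
\end{definition}

We need soundness relative to the mass of a partial assignment. This type of guarantee appears in the work of Dinur and Steurer \cite{DS14}. The next lemma obtains it by Moshkovitz's technique of fortification \cite{Mos14}.

\begin{lemma}\label{lem:baseNP}
For every $\gamma\in(0,1)$ there is an $m$ for which it is NP-hard to distinguish base instances over $[m]$ of value $1$ from those in which $\acc(f)\le\gamma\E[\eta^2]$ for every partial assignment $f$.
\end{lemma}

For sparse constraints we need $m$ to be nearly linear in $1/\gamma$, and here we use UGC. A unique game with $n$ labels is a distribution over edges $e=(w,u)$ of a bipartite graph, with a permutation $\pi_e$ of $[n]$ for each edge. A labeling $L$ satisfies $e$ if $\pi_e(L(u))=L(w)$. The value of the game is the largest probability with which a labeling satisfies a random edge.

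\begin{conjecture*}[Unique Games Conjecture \cite{Kho02}]
For every $\eps_0\in(0,\frac12)$ there is an $n$ such that it is NP-hard to tell unique games with $n$ labels and value at least $1-\eps_0$ from those with value at most $\eps_0$.
\end{conjecture*}

The following lemma uses the reduction of \cite{KKMO07}. Lee and Manurangsi \cite{LM24} derive a similar statement for ordinary assignments.

\begin{lemma}\label{lem:baseUG}
Assume UGC. Let $m\ge2$ and $\Delta\ge5$ be integers, let $\eps>0$ be small, and put $\rho=4/\Delta$ and $\gamma=\Delta^2m^{2\rho-1}$. It is NP-hard to distinguish base instances over $[m]$ of value at least $1-\eps$ from those in which every partial assignment satisfies
\begin{equation}\label{eq:baseUG}
\acc(f)\le\gamma\cdot\min\Big\{\E[\eta^2],\ \E[\eta(u)\eta(v)]^{1/(1+\rho)}\Big\}+\eps.
\end{equation}
This holds even for instances in which every set $S$ has size at most $\Delta^2m$ and
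\begin{equation}\label{eq:psd}
\E[g(u)g(v)]\ge\E[g]^2\qquad\text{for every }g:V\to\RR.
\end{equation}
\end{lemma}

\section{Upper bounds for MAX 2-CSP}\label{sec:upper}

In this section we regard the alphabet of a base instance as the subset $H=[m]$ of $[d]$, and write $\theta=m/d$. A map $f$ from $V$ to distributions on $[d]$ restricts to a partial assignment, in which $\eta(v)$ is the mass that $f(v)$ puts on $H$.

\subsection{Constraints of constant density}

Fix a rational $\beta\in(0,\delta]$ and suppose that $\theta\le\beta/4$. We use two kinds of payoff. The first is
\[
Q_0(a,b)=1-\frac{\one[a\notin H\text{ and }b\notin H]}{(1-\theta)^2}.
\]
The second depends on a set $S\subseteq H^2$. With $\sigma=|S|/d^2$, let
\[
Q_S(a,b)=\begin{cases}1&\text{if }(a,b)\in S,\\[2pt]
c_S-\frac\beta2\big(\one_H(a)+\one_H(b)\big)&\text{otherwise,}\end{cases}
\qquad\text{where}\quad c_S=\frac{\beta\theta-(1+\beta)\sigma}{1-\sigma}.
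\]

\begin{proposition}\label{prop:payoffs}
$Q_0$ and $Q_S$ are payoffs. Moreover, for all $a$ and $b$,
\begin{equation}\label{eq:QS}
Q_S(a,b)\le2\cdot\one_S(a,b)+\beta\theta-\tfrac\beta2\big(\one_H(a)+\one_H(b)\big).
\end{equation}
\end{proposition}
\begin{proof}
The average of $Q_0$ is $0$. Since $(1+\beta)(1-\theta)^2\ge(1+\beta)(1-\beta/2)\ge1$, its values lie in $[-\beta,1]$.

The average of $Q_S$ is $\sigma+c_S(1-\sigma)-\beta\theta+\beta\sigma=0$. We have $(1+\beta)\sigma\le2\theta^2\le\beta\theta$, so $c_S\ge0$. We also have $c_S\le\beta\theta$, because $\beta\theta\le1+\beta$. Hence the values of $Q_S$ lie in $[-\beta,1]$, and \eqref{eq:QS} holds outside $S$. On $S$ the right side of \eqref{eq:QS} is at least $2-\beta\ge1$.
\end{proof}

Given a base instance, put $\omega=\beta(1-\theta)/2$. The distribution $\mathcal D_1$ samples $(u,v,S)$ from the base instance and outputs
\begin{center}
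\begin{tabular}{ll}
$(u,v,Q_S)$ & with probability $1/(1+\omega)$,\\[2pt]
$(u,u,Q_0)$ & with probability $\omega/(1+\omega)$.
\end{tabular}
\end{center}
Since $Q_0=1$ on $H^2$, a labeling of the base instance of value $1-\eps$ receives payoff $1$ with probability at least $1-\eps$.

\begin{lemma}\label{lem:D1}
If $\acc(f)\le\frac{\beta}{16}\E[\eta^2]+\eps$ for every partial assignment $f$, then
\[
\sound(\mathcal D_1)\le\frac{\beta\theta^2}{4}+2\eps.
\]
\end{lemma}
\begin{proof}
Fix $f$ and define $z:V\to\RR$ by $\eta=\theta+(1-\theta)z$. Then $1-\eta=(1-\theta)(1-z)$, and so
\[
\E[Q_0(f(u),f(u))]=\E[1-(1-z)^2]=2\E[z]-\E[z^2].
\]
By \eqref{eq:QS},
\[
\E[Q_S(f(u),f(v))]\le2\acc(f)-\beta(\E[\eta]-\theta)=2\acc(f)-2\omega\E[z].
\]
The terms that are linear in $z$ cancel in $\mathcal D_1$. The expected payoff, multiplied by $1+\omega$, is therefore at most $2\acc(f)-\omega\E[z^2]$. Now $\eta^2\le2\theta^2+2z^2$ and $\omega\ge\beta/4$, so
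\[
2\acc(f)-\omega\E[z^2]\le\frac\beta4\big(\theta^2+\E[z^2]\big)+2\eps-\omega\E[z^2]\le\frac{\beta\theta^2}{4}+2\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose a rational $\beta\in(0,\delta_0]$, depending only on $\delta_0$. Let $m$ be given by Lemma~\ref{lem:baseNP} for $\gamma=\beta/16$, and let $C=(4m/\beta)^2$. The condition $\delta+Ct/d^4<1$ says that $d^2>C$, so $\theta\le\beta/4$.

Form $\mathcal D_1$ from the base instance and apply Proposition~\ref{prop:realize} with $N=d^4$. If the base instance has value $1$, the resulting instance is satisfiable. In the other case Lemma~\ref{lem:D1}, with $\eps=0$, bounds its value by
\[
\delta+\frac{\kappa m^2}{4d^2}+\frac1{d^4}\le\delta+\Big(\frac{m^2}{4}+1\Big)\frac{t}{d^4}\le\delta+\frac{Ct}{d^4}.\qedhere
\]
\end{proof}

\subsection{Intuition for the upper bound}

An SDP solution for MAX $d$-CUT can be averaged over the permutations of the labels, which makes all bias vectors uniform. For general constraints this is not possible. Our construction pushes the resulting freedom as far as it goes: the intended solution uses only the $m$ labels of $H$.

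Knowing this does not help an algorithm. The payoffs $Q_S$ charge it for putting mass on $H$, and the payoff $Q_0$ charges it for putting mass elsewhere. Either kind alone would allow an advantage of order at least $\kappa/d$. In the mixture the first-order effects cancel, and a penalty proportional to $(\eta-\theta)^2$ remains. An algorithm can compensate for the penalty only by satisfying base constraints, which earns at most $\gamma\eta^2$. It must therefore keep $\eta$ of order $\theta=m/d$, and then the base instance affects only about a $1/d^2$ fraction of the constraints.

\subsection{Sparse constraints}

The distribution $\mathcal D_1$ requires $m\le\delta d/4$, which fails for very small $\delta$. In that range we put the quadratic penalty directly on the base constraints. Suppose that $\theta\le\frac12$ and that $\sigma=|S|/d^2\le\delta/8$ for all $S$. Let $K(a,b)=(\one_H(a)-\theta)(\one_H(b)-\theta)$ and
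\[
R_S(a,b)=\begin{cases}1&\text{if }(a,b)\in S,\\[2pt]
-\frac\delta2K(a,b)-c'_S&\text{otherwise,}\end{cases}
\qquad\text{where}\quad c'_S=\frac{\sigma\big(1+\frac\delta2(1-\theta)^2\big)}{1-\sigma}.
\]
The function $K$ has average $0$ and equals $(1-\theta)^2$ on $S$, so $R_S$ has average $0$. Since $|K|\le1$ and $0\le c'_S\le\delta/2$, it is a payoff, and $R_S\le2\cdot\one_S-\frac\delta2K$. Let $\mathcal D_2$ be the distribution of $(u,v,R_S)$. A labeling of the base instance of value $1-\eps$ again receives payoff $1$ with probability at least $1-\eps$.

\begin{lemma}\label{lem:D2}
If the base instance satisfies \eqref{eq:baseUG} and \eqref{eq:psd}, and $\gamma\theta^{-2\rho}\le\delta/8$, then
\[
\sound(\mathcal D_2)\le\frac{\delta\theta^2}{2}+2\eps.
\]
\end{lemma}
\begin{proof}
Fix $f$ and let $P=\E[(\eta(u)-\theta)(\eta(v)-\theta)]$. By \eqref{eq:psd} we have $P\ge(\E[\eta]-\theta)^2$. Hence
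\[
\E[\eta(u)\eta(v)]=P+2\theta(\E[\eta]-\theta)+\theta^2\le2P+2\theta^2.
\]
For $y\ge\theta^2$ we have $y^{1/(1+\rho)}\le\theta^{-2\rho}y$. So \eqref{eq:baseUG} gives $\acc(f)\le\frac\delta4(P+\theta^2)+\eps$. The expected payoff is at most $2\acc(f)-\frac\delta2P\le\frac\delta2\theta^2+2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse-upper}]
Let $\ell=\ln(2/\delta)$. We use Lemma~\ref{lem:baseUG} and Proposition~\ref{prop:realize}, letting $\eps\to0$ and $N\to\infty$.

First take $\Delta=\lceil400\ell\rceil$ and $m=\lceil48\Delta^2/\delta\rceil$. Then $\Delta\ge278$ and $\ln m\le\ell+4+2\ln\Delta\le\Delta/8$. Thus $m^{2\rho}\le e$ and $\gamma\le e\delta/48\le\delta/16$. If $m\le\delta d/4$, then Lemma~\ref{lem:D1} with $\beta=\delta$ gives
\[
\alpha(d,t)\le\delta+\frac{\kappa\delta m^2}{4d^2}=\delta+O\Big(\frac{\kappa\ell^4}{s}\Big).
\]
In this case $s\ge d$, so the theorem holds.

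Otherwise $d<4m/\delta=O(\ell^2/\delta^2)$, and hence $\ln d=O(\ell)$. It now suffices to show that
\begin{equation}\label{eq:goal}
\alpha(d,t)\le\delta+O\Big(\frac{\kappa\ln^4d}{s+d}\Big).
\end{equation}
For bounded $d$ this follows from $\alpha(d,t)\le1=\delta+\kappa$, so assume that $d$ is large. Change the parameters to $\Delta=\lceil8\ln d\rceil$ and $m=\lceil24\Delta^2/\delta\rceil$.

Suppose that $s\ge50\Delta^2d$. Then $m\le25\Delta^2/\delta\le d/2$, and $\sigma\le\Delta^2m/d^2\le\Delta^2/m\le\delta/8$. Also
\[
\gamma\theta^{-2\rho}=\frac{\Delta^2d^{2\rho}}{m}\le\frac{e\delta}{24}\le\frac\delta8.
\]
Lemma~\ref{lem:D2} gives $\alpha(d,t)\le\delta+\kappa\delta\theta^2/2=\delta+O(\kappa\ln^4d/s)$, which is \eqref{eq:goal}.

Finally, suppose that $s<s_1:=50\Delta^2d$. As $d$ is large, $s_1\le d^2/2$. By Proposition~\ref{prop:monotone} and the previous case,
\[
\alpha(d,t)\le\alpha(d,d^2-s_1)\le\frac{s_1}{d^2}+O\Big(\frac{\ln^4d}{s_1}\Big)=O\Big(\frac{\ln^2d}{d}\Big).
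\]
Here $\kappa\ge\frac12$ and $s+d=O(d\ln^2d)$, so \eqref{eq:goal} holds again.
\end{proof}

\section{A new approximation algorithm for MAX 2-CSP}\label{sec:lower}

\subsection{Intuition for the rounding scheme}

Let $\bg$ be a standard Gaussian vector, and suppose for a moment that probabilities may be negative. Give $x_i$ the label $a$ with probability
\[
\frac1d+\eps\,\bg\cdot\Big(\bv_{i,a}-\frac{\bv_0}{d}\Big)+\eps^2\Big(p_{i,a}-\frac1d\Big).
\]
Up to terms of order $\eps^4$, the pair $(a,b)$ is then chosen with probability $(1-\eps^2)/d^2+\eps^2\mu(a,b)$. This is an advantage of $\eps^2\kappa$ on configurations of completeness $1$. To keep the probabilities nonnegative one needs $\eps=O(1/d)$. To make the Gaussian tails negligible as well, one gives up a further factor of $\sqrt{\log d}$ in $\eps$. In outline, this is how the bound of \cite{Has08} arises.

We replace the projection $\bg\cdot\bv_{i,a}$ by a bounded function of it, scaled according to the bias. The effect is to replace $\mu(a,b)$ by $\sinh\mu(a,b)$. This does not affect pairs of SDP probability $0$, and it only increases the row and column sums. Both facts are in our favor when we bound the probability of a rejected pair from above.

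\subsection{The rounding scheme}

The scheme $\Round(r,\lambda)$ has real parameters $r\in[1,d]$ and $\lambda\in[0,\frac18]$. Call a label $a$ of $x_i$ \emph{light} if $p_{i,a}\le1/r$. When $r=1$, every label is light.
\begin{enumerate}
\item Choose a standard Gaussian vector $\bg$. Let $\xi_{i,a}=\frac14e^{rp_{i,a}/2}\sin(\sqrt r\,\bg\cdot\bv_{i,a})$ if $a$ is a light label of $x_i$, and let $\xi_{i,a}=0$ otherwise.
\item Let $\bar\xi_i=\frac1d\sum_a\xi_{i,a}$ and $\phi_{i,a}=\frac{\lambda r}{d}\big(p_{i,a}-\frac1d\big)$.
\item Independently for each $i$, set $x_i=a$ with probability $\frac1d\big(1+\xi_{i,a}-\bar\xi_i+\phi_{i,a}\big)$.
\end{enumerate}
The probabilities in the last step sum to $1$. They are nonnegative, since $|\xi_{i,a}|\le\sqrt e/4<0.42$ and $\phi_{i,a}\ge-\frac1{16}$.

Fix distinct variables $x_i$ and $x_j$, with local distribution $\mu$. Write $p_a=p_{i,a}$ and $p'_b=p_{j,b}$, and likewise $\phi_a=\phi_{i,a}$ and $\phi'_b=\phi_{j,b}$. Let $\Gamma_{ab}=\E[\xi_{i,a}\xi_{j,b}]$. A star in place of an index denotes summation over that index.

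\begin{proposition}\label{prop:pair}
Let $\nu(a,b)$ be the probability that $\Round(r,\lambda)$ sets $x_i=a$ and $x_j=b$. Then
\begin{equation}\label{eq:pair}
d^2\nu(a,b)=1+\frac{\lambda r}{d}(p_a+p'_b)-\frac{2\lambda r}{d^2}+\phi_a\phi'_b+\Gamma_{ab}-\frac{\Gamma_{a*}+\Gamma_{*b}}{d}+\frac{\Gamma_{**}}{d^2}.
\end{equation}
If $a$ and $b$ are both light, then
\begin{equation}\label{eq:Gamma}
\frac{r}{16}\,\mu(a,b)\le\Gamma_{ab}\le\frac65\cdot\frac{r}{16}\,\mu(a,b).
\end{equation}
Otherwise $\Gamma_{ab}=0$.
\end{proposition}
\begin{proof}
Each $\xi_{i,a}$ is an odd function of $\bg$, and so has mean $0$. Therefore
\[
d^2\nu(a,b)=(1+\phi_a)(1+\phi'_b)+\E\big[(\xi_{i,a}-\bar\xi_i)(\xi_{j,b}-\bar\xi_j)\big],
\]
which expands to \eqref{eq:pair}. For any vectors $\mathbf y$ and $\mathbf z$,
\[
\E[\sin(\bg\cdot\mathbf y)\sin(\bg\cdot\mathbf z)]=\tfrac12\big(e^{-\|\mathbf y-\mathbf z\|^2/2}-e^{-\|\mathbf y+\mathbf z\|^2/2}\big)=e^{-(\|\mathbf y\|^2+\|\mathbf z\|^2)/2}\sinh(\mathbf y\cdot\mathbf z).
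\]
So for light labels $\Gamma_{ab}=\frac1{16}\sinh(r\mu(a,b))$, where $0\le r\mu(a,b)\le rp_a\le1$. Now use $y\le\sinh y\le\frac65y$ on $[0,1]$.
\end{proof}

\subsection{Analysis of the scheme}

\begin{lemma}\label{lem:dense}
The scheme $\Round(1,\frac1{16})$ satisfies, for all $a$ and $b$,
\[
d^2\nu(a,b)\le1-\frac1{22d^2}+\frac{\mu(a,b)}{13}.
\]
\end{lemma}
\begin{proof}
All labels are light, so \eqref{eq:Gamma} gives $\Gamma_{a*}\ge p_a/16$ and $\Gamma_{*b}\ge p'_b/16$. These terms cancel the term $\frac{\lambda r}{d}(p_a+p'_b)$ in \eqref{eq:pair}. We also have $\Gamma_{**}\le\frac65\cdot\frac1{16}$ and $\phi_a\phi'_b\le1/(16d)^2$. Thus
\[
d^2\nu(a,b)\le1-\frac{1}{16d^2}\Big(2-\frac65-\frac1{16}\Big)+\frac{3}{40}\mu(a,b)\le1-\frac1{22d^2}+\frac{\mu(a,b)}{13}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $(A,\mu)$ be a configuration. Summing Lemma~\ref{lem:dense} over the $t$ pairs outside $A$ gives
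\[
\nu(A)\ge\delta+\frac{t}{22d^4}-\frac{1-\mu(A)}{13d^2}\ge\Big(\delta+\frac{t}{22d^4}\Big)\mu(A),
\]
where the second inequality uses $\delta\ge1/d^2$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}. The scheme $\Round(1,\frac1{16})$ does not depend on $t$, so it gives each constraint its own guarantee even when constraints of different densities are mixed.

\section{A new approximation algorithm for sparse constraints}\label{sec:sparse}

Increasing $r$ multiplies the gain on pairs of light labels by $r$, but it gives up on all other pairs. Those pairs are handled well by sampling each $x_i$ independently from its bias vector $p_i$. Independent sampling may have much smaller value than a random assignment, so we use it rarely. Consider the following distribution of rounding functions:
\begin{enumerate}
\item With probability $r^2/(16d^2)$, sample each $x_i$ independently from $p_i$.
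\item With the remaining probability, run $\Round(r,\frac18)$.
\end{enumerate}

\begin{lemma}\label{lem:sparse}
This mixture sets $x_i=a$ and $x_j=b$ with probability $\tilde\nu(a,b)$, where
\[
d^2\tilde\nu(a,b)\ge1-\frac{r^2}{3d^2}+\frac{r}{18}\,\mu(a,b).
\]
\end{lemma}
\begin{proof}
Consider $\Round(r,\frac18)$ first. By Proposition~\ref{prop:pair} we have $\Gamma_{a*}+\Gamma_{*b}\le\frac{3r}{40}(p_a+p'_b)$ and $\Gamma_{**}\ge0$. Moreover,
\[
\phi_a\phi'_b\ge-\Big(\frac{r}{8d}\Big)^2\cdot\frac{p_a+p'_b}{d}\ge-\frac{r}{64d}(p_a+p'_b).
\]
Since $\frac18\ge\frac3{40}+\frac1{64}$, equation \eqref{eq:pair} gives $d^2\nu(a,b)\ge1-\frac{r}{4d^2}+\Gamma_{ab}$. The mixture runs this scheme with probability at least $\frac{15}{16}$, and so
\[
d^2\tilde\nu(a,b)\ge1-\frac{r^2}{16d^2}-\frac{r}{4d^2}+\frac{15}{16}\Gamma_{ab}+\frac{r^2}{16}p_ap'_b.
\]
As $r\ge1$, the two negative terms add up to at most $r^2/(3d^2)$ in absolute value.

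If both labels are light, then $\frac{15}{16}\Gamma_{ab}\ge\frac r{18}\mu(a,b)$ by \eqref{eq:Gamma}. Otherwise one of $p_a$ and $p'_b$ exceeds $1/r$, and the other is at least $\mu(a,b)$. In that case $\frac{r^2}{16}p_ap'_b\ge\frac r{16}\mu(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse-lower}]
If $\delta\ge\frac1{12}$, then Theorem~\ref{thm:lower} gives an advantage of $\kappa\delta/(22s)\ge\kappa/(264s)$. Otherwise let $r=\min\{d,1/(12\delta)\}$, which lies in $[1,d]$. Summing Lemma~\ref{lem:sparse} over the $s$ pairs of $A$, and using $\mu(A)\le1$, we get
\[
\tilde\nu(A)\ge\delta\Big(1-\frac{r^2}{3d^2}\Big)+\frac{r\mu(A)}{18d^2}\ge\Big(\delta+\frac{r(1-6\delta r)}{18d^2}\Big)\mu(A)\ge\Big(\delta+\frac{r}{36d^2}\Big)\mu(A).
\]
Finally, $\frac{r}{36d^2}=\min\big\{\frac1{36d},\frac1{432s}\big\}\ge\frac{\kappa}{432(s+d)}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

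When the density of the constraints is bounded below, the optimal advantage for $\CSP(d,t)$ is $\Theta(t/d^4)$. Thus the power of $d$ in H{\aa}stad's theorem is correct and its logarithm is unnecessary. Unbalanced biases, which make MAX DI-CUT slightly harder than MAX CUT, reduce the advantage over a large alphabet by a factor of order $d\log d$. Two questions remain.

\textbf{The logarithmic factor for sparse constraints.} Theorems~\ref{thm:sparse-lower} and~\ref{thm:sparse-upper} differ by a factor of $O(\ln^4(2/\delta))$. Some logarithmic factor is needed, since for $s\le d$ the algorithm of \cite{KKT16} has advantage $\Omega(\log d/d)$ when $d$ is large. We do not know its correct power in the intermediate range.

\textbf{The leading constant.} Does $d^4\big(\alpha(d,1)-1+1/d^2\big)$ converge as $d\to\infty$, and to what? We made no attempt to optimize the constants. A numerical solution of the game between configurations and rounding functions, in the manner of \cite{BHPZ22}, might suggest the answer.

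\appendix

\section{Hardness of the base instances}\label{app}

The arguments in this appendix are adaptations of standard ones.

\subsection{NP-hardness via Label Cover}

We use two known results.
\begin{itemize}
\item (Label Cover \cite{ALMSS98,Raz98}.) For every $\gamma_0\in(0,1)$ there is a $q$ for which the following is NP-hard. The input is a biregular bipartite graph on $W\cup U$, with a map $\pi_e:[q]\to[q]$ for each edge $e=(w,u)$. The task is to decide whether some labeling $L$ has $\pi_e(L(u))=L(w)$ on all edges, or no labeling has this on more than a $\gamma_0$ fraction of them.
\item (Expanders; see \cite{HLW06}.) For every $\lambda>0$ there is a $D$ such that, for every number of vertices, one can construct in polynomial time a $D$-regular multigraph whose nontrivial normalized eigenvalues have absolute value at most $\lambda$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:baseNP}]
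Let $M=6/\gamma$, $\lambda=\gamma/6$ and $\gamma_0=\gamma/(3M^2)$. Take a Label Cover instance for $\gamma_0$, and an expander on the set $U$ with parameter $\lambda$. The base instance has $V=U$ and $m=q^D$. A label of $v$ is read as a list that proposes a label in $[q]$ for each neighbor of $v$ in the expander.

To generate a constraint, choose a random $w\in W$ and two independent random edges $e=(w,u)$ and $e'=(w,u')$. Take independent random steps in the expander from $u$ to $v$ and from $u'$ to $v'$. The constraint on $(v,v')$ accepts if the label $a$ that $v$ proposes for $u$ and the label $a'$ that $v'$ proposes for $u'$ satisfy $\pi_e(a)=\pi_{e'}(a')$. Both $v$ and $v'$ are uniform on $V$. If the Label Cover instance is satisfiable, the base instance has value $1$.

Suppose that the Label Cover instance has value at most $\gamma_0$. We first show that $\acc(f)\le\gamma_0$ for every partial assignment $f$. By monotonicity we may assume that $\eta\equiv1$. Then $f$ defines a random label $a$ for each $u$, namely the proposal of a random neighbor. Let $P_w$ be the distribution of $\pi_e(a)$ for a random edge $e$ at $w$. Then
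\[
\acc(f)=\E_w\sum_cP_w(c)^2\le\E_w\max_cP_w(c)\le\gamma_0,
\]
because $\E_w\max_cP_w(c)$ is the expected value of a random labeling of the Label Cover instance. By homogeneity, $\acc(f)\le\gamma_0\max_v\eta(v)^2$ for every $f$.

Now let $\tau^2=\E[\eta^2]$, which we may assume is positive. Let $\eta^+=\eta\cdot\one[\eta>M\tau]$, so that $\E[\eta^+]\le\tau/M$. The walk from $v$ to $v'$ is symmetric and includes a step of the expander. Hence
\[
\E[\eta^+(v)\eta(v')]\le\E[\eta^+]\E[\eta]+\lambda\tau^2\le(1/M+\lambda)\tau^2.
\]
Constraints with an endpoint at which $\eta>M\tau$ contribute at most twice this amount to $\acc(f)$. The other constraints contribute at most $\gamma_0M^2\tau^2$. In total, $\acc(f)\le(\gamma_0M^2+2/M+2\lambda)\tau^2=\gamma\tau^2$.
\end{proof}

\subsection{UG-hardness via the invariance principle}

We use three known results. Influences and degrees refer to the usual orthogonal decomposition of functions on a product space \cite{OD14}.
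\begin{itemize}
\item (Marcus, Spielman and Srivastava \cite{MSS18}.) For all $m$ and all $\Delta\ge3$ there is a $\Delta$-regular bipartite multigraph with $m$ vertices on each side whose nontrivial eigenvalues have absolute value at most $2\sqrt{\Delta-1}$.
\item (Gaussian hypercontractivity; see \cite{OD14}.) Let $G$ and $G'$ be jointly Gaussian standard vectors whose cross-covariance matrix has operator norm at most $\rho$. Then $\E[\varphi(G)\psi(G')]\le\|\varphi\|_{1+\rho}\|\psi\|_{1+\rho}$ for all nonnegative $\varphi$ and $\psi$.
\item (Invariance principle \cite{MOO10,IM12}.) Fix a finite probability space $\Omega$, a Lipschitz function $\Psi:\RR^2\to\RR$, and $\zeta,\eps'>0$. There is a $\tau>0$ such that the following holds for every $n$. Let $F,F':\Omega^n\to[0,1]$ have all influences at most $\tau$, and suppose that for every $k$ their parts of degree greater than $k$ have variance at most $(1-\zeta)^{2k}$. Write $F$ and $F'$ as multilinear polynomials in an orthonormal basis of the mean-zero functions of each coordinate. Let $\tilde F$ and $\tilde F'$ be obtained by substituting independent standard Gaussians for the basis functions. Then $|\E\Psi(F,F')-\E\Psi(\tilde F,\tilde F')|\le\eps'$.
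\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:baseUG}]
Identify $[m]$ with $\ZZ_m$. Let $T$ be the normalized biadjacency matrix of the multigraph above, and let $B=TT^{\mathsf T}$. Then $B$ is symmetric, doubly stochastic and positive semidefinite. Its nontrivial eigenvalues are at most $4/\Delta=\rho$, and its support $S_0$ has size at most $\Delta^2m$.

Let $\zeta=\eps/4$. Take a unique game with $n$ labels and a parameter $\eps_0\le\eps/4$ to be chosen later. For $y\in\ZZ_m^n$ and an edge $e$, define $y^e$ by $(y^e)_k=y_{\pi_e(k)}$. For $c\in\ZZ_m$, let $y+c$ be the result of adding $c$ to every coordinate. The vertices of the base instance are the pairs $(u,y)$, and a constraint is generated as follows.
\begin{itemize}
\item Sample $w$ from its marginal, and then two independent edges $e=(w,u)$ and $e'=(w,u')$.
\item Independently for each $k\in[n]$, let $(x_k,x'_k)=(a,b)$ with probability $B_{ab}/m$.
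\item Obtain $y$ and $y'$ from $x$ and $x'$ by resampling each entry uniformly with probability $\zeta$.
\item Choose $c,c'\in\ZZ_m$ uniformly and independently. Place the set $S_0+(c,c')$ on the vertices $(u,y^e+c)$ and $(u',(y')^{e'}+c')$.
\end{itemize}
The two endpoints have the same marginal. If a labeling $L$ of the game has value at least $1-\eps_0$, then the labeling $(u,y)\mapsto y_{L(u)}$ has value at least $1-2\eps_0-2\zeta\ge1-\eps$.

For a function $g$ on the vertices, let $g_w(x)=\E[g(u,y^e+c)\mid w,x]$. Since $B^{\otimes n}$ is positive semidefinite and fixes the constants, the expected product of the values of $g$ at the two endpoints is
\begin{equation}\label{eq:psd2}
\E_w\langle g_w,B^{\otimes n}g_w\rangle\ge\E_w\big[(\E g_w)^2\big]\ge\E[g]^2.
\end{equation}
This proves \eqref{eq:psd}.

Suppose now that the game has value at most $\eps_0$, and let $f$ be a partial assignment. Put $F_{w,a}(x)=\E[f_{a+c}(u,y^e+c)\mid w,x]$. Then $\acc(f)=\E_w[\acc_w]$, where
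\[
\acc_w=\sum_{(a,b)\in S_0}\langle F_{w,a},B^{\otimes n}F_{w,b}\rangle\le1.
\]
We have $\sum_aF_{w,a}=\eta_w$ and $F_{w,a+1}(x+1)=F_{w,a}(x)$. With $p=1+\rho$, it follows that
\begin{equation}\label{eq:norm}
\|F_{w,a}\|_p^p=\frac1m\E\sum_bF_{w,b}^p\le\frac1m\|\eta_w\|_p^p.
\end{equation}

Call $w$ \emph{regular} if all influences of all the functions $F_{w,a}$ are at most $\tau$. For a regular $w$, apply the invariance principle to $F=F_{w,a}(x)$ and $F'=F_{w,b}(x')$, taking $\Omega$ to be the space of the pair $(x_k,x'_k)$. The resampling step provides the required decay of the high-degree parts. Use the three test functions $[z][z']$, $[z]^p$ and $[z']^p$, where $[z]$ is the point of $[0,1]$ nearest to $z$. The polynomials $\tilde F$ and $\tilde F'$ depend on two standard Gaussian vectors whose cross-covariance has norm at most $\rho$. By hypercontractivity,
\[
\langle F_{w,a},B^{\otimes n}F_{w,b}\rangle\le\big(\|F_{w,a}\|_p^p+\eps'\big)^{1/p}\big(\|F_{w,b}\|_p^p+\eps'\big)^{1/p}+\eps'.
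\]
Choose $\eps'$, and with it $\tau$, small enough in terms of $m$, $\Delta$ and $\eps$. Then \eqref{eq:norm} and $1/p\ge1-\rho$ give
\[
\acc_w\le\Delta^2m^{1-2/p}\|\eta_w\|_p^2+\eps/2\le\gamma\|\eta_w\|_p^2+\eps/2
\]
for every regular $w$.

Next we bound the probability that $w$ is not regular. We can write $F_{w,a}(x)=\E_e[h_{u,a}(x^e)]$, where $h_{u,a}$ is the result of applying the resampling operator to the function $y\mapsto\E_c[f_{a+c}(u,y+c)]$. The influences of $h_{u,a}$ sum to at most $1/\zeta$. So the list of coordinates that have influence above $\tau/2$ on some $h_{u,a}$ has length at most $2m/(\zeta\tau)$, for each $u$.

If $w$ is not regular, label it by a coordinate $k$ of influence above $\tau$ on some $F_{w,a}$. Influences are convex and at most $1$, so $\pi_e^{-1}(k)$ is in the list of $u$ for at least a $\tau/2$ fraction of the edges $e=(w,u)$. Label each $u$ by a random member of its list, or arbitrarily if the list is empty. This shows that
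\[
\Pr[w\text{ is not regular}]\cdot\frac{\zeta\tau^2}{4m}\le\eps_0.
\]
For small enough $\eps_0$ the probability is at most $\eps/2$, and therefore $\acc(f)\le\gamma\E_w\|\eta_w\|_p^2+\eps$.

It remains to bound $\E_w\|\eta_w\|_p^2$ in two ways. First, it is at most $\E_w\|\eta_w\|_2^2\le\E[\eta^2]$, by Jensen's inequality. Second, since $0\le\eta_w\le1$, it is at most
\[
\E_w\big[(\E\eta_w)^{2/p}\big]\le\Big(\E_w\big[(\E\eta_w)^2\big]\Big)^{1/p}.
\]
By \eqref{eq:psd2}, the quantity in the large parentheses is at most the expected product of the values of $\eta$ at the two endpoints of a constraint. This proves \eqref{eq:baseUG}.
\end{proof}

\end{document}
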